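\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\weight}{\operatorname{weight}}
\newcommand{\level}{\operatorname{level}}
\newcommand{\side}{\operatorname{side}}
\newcommand{\seg}{\operatorname{seg}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\reach}{\operatorname{reach}}
\newcommand{\route}{\operatorname{route}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Optimal Labels for Routing in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study how to label the vertices of a tree of size $n$ so that the first edge on the path from one vertex to another can be computed from their two labels. Thorup and Zwick [SPAA 2001] showed that the optimal label length is $(1+o(1))\log n$ bits. We determine the second-order term by proving the following.
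\begin{itemize}
\item Labels of $\log n+O((\log\log n)^2)$ bits suffice for constant query time. The previous bound with this query time, due to Gawrychowski et al.\ [SODA 2021], was $\log n+O((\log\log n)^3)$.
\item Labels of $\log n+\Omega((\log\log n)^2)$ bits are necessary, whatever the query time. The previous lower bound was $\log n+\Omega(\log\log n)$. In particular, routing needs longer labels than ancestry.
\item More generally, for every bound $3\le\Delta\le n$ on the degree, the second-order term is $\Theta(\log\log n\cdot\log(2+\log\Delta/\log\log n))$.
\end{itemize}
The scheme shares a weight bound with the heavy $\alpha$-tree decomposition from wildcard indexing, and uses this bound for many values of $\alpha$ at once. The lower bound comes from random trees on which all these values contribute equally.
\end{abstract}

\section{Introduction}
The \emph{tree routing problem} asks for short addresses that let a packet find its way through a tree. A \emph{routing labeling scheme} consists of an encoder and a decoder. Given a tree, the encoder assigns distinct binary \emph{labels} to the vertices, and at each vertex $u$ it numbers the incident edges by the \emph{ports} $1,\ldots,\deg(u)$. Given only the labels of two distinct vertices $u$ and $v$, the decoder returns the port at $u$ of the first edge on the path to $v$. The cost of a scheme is the length of its longest label. Since the encoder chooses the ports, this is known as the \emph{designer-port} model.

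Routing in trees is a basic component of compact routing in general networks, where each packet is sent along one of a collection of trees~\cite{TZ}. It is also one of the classic labeling problems on trees, together with adjacency and ancestry. All three can be solved with $(1+o(1))\log n$ bits for trees with $n$ vertices, so the interest lies in the second-order term. This term is known for adjacency~\cite{ADK} and for ancestry~\cite{ABR,FK}. For routing, Gawrychowski, Janczewski and {\L}opusza\'nski~\cite{GJL} posed the problem of determining it, and left it between $\Omega(\log\log n)$ and $O((\log\log n)^2)$.

We settle this problem. Let $\mathcal T(n,\Delta)$ be the family of trees with at most $n$ vertices and maximum degree at most $\Delta$, and let
\[
\Psi(n,\Delta)=\log\log n\cdot\log\Bigl(2+\frac{\log\Delta}{\log\log n}\Bigr).
\]
For all $3\le\Delta\le n$ we prove that
\begin{itemize}
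\item $\mathcal T(n,\Delta)$ has a scheme with labels of $\log n+O(\Psi(n,\Delta))$ bits and constant query time, and
\item every scheme for $\mathcal T(n,\Delta)$ needs labels of $\log n+\Omega(\Psi(n,\Delta))$ bits.
\end{itemize}
For unrestricted trees the second-order term is therefore $\Theta((\log\log n)^2)$.

\subsection{Previous Work}
Interval routing, due to Santoro and Khatib~\cite{SK}, numbers the vertices in depth-first order and lets each vertex store one interval per incident edge. This is expensive at vertices of high degree. Fraigniaud and Gavoille~\cite{FG1} and Thorup and Zwick~\cite{TZ} showed that $O(\log n)$ bits per vertex suffice in every tree. The labels of Thorup and Zwick have $(1+o(1))\log n$ bits; as observed in~\cite{GJL}, their second-order term is $O(\log n\log\log\log n/\log\log n)$. The freedom to choose ports matters here. If an adversary fixes them, the optimal length is $\Theta(\log^2n/\log\log n)$~\cite{FG1,FG2,TZ}.

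The closest earlier work is that of Gawrychowski et al.~\cite{GJL}, whose upper bounds are the best known to us. They give labels of $\log n+O((\log\log n)^2)$ bits, and labels of $\log n+O((\log\log n)^3)$ bits that can be decoded in constant time. Their scheme rounds the intervals of the children of a vertex in groups, so that the intervals have a short description. It makes room for this description in the low-order bits of the number of the vertex. We use both of these ideas.

The known lower bound of $\log n+\Omega(\log\log n)$ is inherited from the bound of Alstrup, Bille and Rauhe~\cite{ABR} for ancestry. That route can give nothing more, since ancestry has labels of $\log n+O(\log\log n)$ bits, as shown by Fraigniaud and Korman~\cite{FK} and more simply by Dahlgaard, Knudsen and Rotbart~\cite{DKR}. Table~\ref{tab:results} lists the old and new bounds.

\begin{table}[t]\centering\small
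\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Trees} & \textbf{Label length minus $\log n$} & \textbf{Query time} & \textbf{Source}\\
\hline
All & $O(\log n\log\log\log n/\log\log n)$ & $O(1)$ & Thorup and Zwick~\cite{TZ}\\
 & $O((\log\log n)^3)$ & $O(1)$ & Gawrychowski et al.~\cite{GJL}\\
 & $O((\log\log n)^2)$ & non-constant & Gawrychowski et al.~\cite{GJL}\\
 & $O((\log\log n)^2)$ & $O(1)$ & Theorem~\ref{thm:upper} $\dagger$\\
 & $\Omega(\log\log n)$ & any & Alstrup et al.~\cite{ABR}\\
 & $\Omega((\log\log n)^2)$ & any & Theorem~\ref{thm:lower} $\dagger$\\
\hline
Degree $\le\Delta$ & $O(\Psi(n,\Delta))$ & $O(1)$ & Theorem~\ref{thm:upper} $\dagger$\\
 & $\Omega(\Psi(n,\Delta))$ & any & Theorem~\ref{thm:lower} $\dagger$\\
\hline
\end{tabular}
\caption{Routing labels in the designer-port model. New bounds are marked $\dagger$.}\label{tab:results}
\end{table}

\subsection{Our Results}
We give one scheme and a matching lower bound. All hidden constants are independent of $\Delta$.

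\begin{theorem}\label{thm:upper}
Let $3\le\Delta\le n$. There is a routing labeling scheme for $\mathcal T(n,\Delta)$ with labels of $\log n+O(\Psi(n,\Delta))$ bits. The encoder runs in polynomial time and the decoder in constant time.
\end{theorem}

For unrestricted trees this removes a factor $\log\log n$ from the second-order term of the constant-time scheme in~\cite{GJL}. For $\Delta=2^{(\log n)^{o(1)}}$ the term is $o((\log\log n)^2)$, and for polylogarithmic $\Delta$ it is $O(\log\log n)$.

Our scheme splits children as in the \emph{heavy $\alpha$-tree decomposition}, which Bille, G{\o}rtz, Vildh{\o}j and Vind~\cite{BGVV} introduced to index strings for patterns with wildcards. Their index treats the $\alpha$ heaviest children of a vertex one by one and the remaining children jointly. The overhead of the joint treatment is affordable because each remaining child is at least $\alpha+1$ times lighter than its parent. (A related notion, based on a weight threshold, appears in~\cite{TZ}.) We let $\alpha$ depend on the vertex, and we apply the same accounting to the light children at all scales simultaneously. A child of rank about $2^i$ is $2^i$ times lighter than its parent, so its interval may be rounded $i$ times more coarsely. Describing scale $i$ then takes a number of bits proportional to $1/i$. The resulting harmonic sum, from $\log\alpha$ to $\log\Delta$, is the second factor of $\Psi$.

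\begin{theorem}\label{thm:lower}
Let $3\le\Delta\le n$. Every routing labeling scheme for $\mathcal T(n,\Delta)$ uses a label of $\log n+\Omega(\Psi(n,\Delta))$ bits. This holds even if the decoder is an arbitrary function that may depend on $n$ and $\Delta$.
\end{theorem}

To our knowledge, this is the first lower bound that separates routing from ancestry. It makes no assumption on the form of the labels. The idea is that each label partitions the other labels according to the port returned by the decoder. If a subtree is confined to a set of $F$ labels, its root has only $F$ partitions to choose from. We give the root children of random sizes, so that with high probability each of these partitions wastes some labels. The randomness is spread over the scales in the proportions $1/i$ found in the upper bound, and the waste compounds from one level of the tree to the next.

Taking $\Delta=n$ in both theorems answers the question from~\cite{GJL}.

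\begin{corollary}
The optimal length of routing labels for trees with at most $n$ vertices is $\log n+\Theta((\log\log n)^2)$, and this bound can be attained with constant query time.
\end{corollary}

\section{Preliminaries}
Logarithms are binary, and $n$ is larger than a sufficiently large absolute constant. By a power of two we mean one of $1,2,4,\ldots$. We write $d=\floor{\log\Delta}$.

\subsection{Model of Computation}
The decoder of Theorem~\ref{thm:upper} runs on a word RAM with word size $w\ge\log n$. It uses Boolean operations, shifts and integer arithmetic, including multiplication and division. As with fusion trees~\cite{FW}, it has $O(1)$ precomputed words that depend only on $w$.

We use the \emph{packed search} of Fredman and Willard~\cite{FW}. Suppose that $q<2^f$ non-negative integers below $2^{f-1}$ are stored in consecutive $f$-bit fields, where $qf=O(w)$. Then we can count in constant time how many of them are at most a given $0\le z<2^{f-1}$. To do so, let $E=(2^{qf}-1)/(2^f-1)$ and subtract the packed list from $(z+2^{f-1})E$. The top bit of each field now holds the result of one comparison, and a multiplication by $E$ adds up these bits.

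\subsection{Heavy $\alpha$-Tree Decomposition}
In a rooted tree, $\weight(u)$ is the number of vertices in the subtree of $u$, and $\level(u)=\floor{\log\weight(u)}$. We order the children $v_1,\ldots,v_m$ of $u$ by non-increasing weight. The child $v_j$ has \emph{rank} $j$ and \emph{scale} $\floor{\log j}$.

In the heavy $\alpha$-tree decomposition~\cite{BGVV}, the children of rank at most $\alpha$ are \emph{heavy} and the others are \emph{light}. A light child has weight at most $\weight(u)/(\alpha+1)$. For $\alpha=1$ the heavy edges form the heavy paths of Harel and Tarjan~\cite{HT}. Since we also use larger values of $\alpha$, we call these paths the \emph{main paths}. Every vertex lies on exactly one main path.

Let $\side(u)=\sum_{j\ge2}\weight(v_j)$. If $m\ge2$, the \emph{budget} of $u$ is
\[
h(u)=\floor{\log\min\{2\side(u),\weight(u)\}}.
\]
The following lemma states the weight bound for light children for all $\alpha$ at once.

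\begin{lemma}\label{lem:rank}
Let $u$ have $m\ge2$ children and budget $h$. Then $1\le h\le\level(u)$ and $\side(u)\ge2^{h-1}$. Moreover, $\level(v_j)\le h-\floor{\log j}$ for $2\le j\le m$. In particular, $\floor{\log m}\le h$.
\end{lemma}
\begin{proof}
The first two claims follow from the definition of $h$. Each of $v_1,\ldots,v_j$ weighs at least as much as $v_j$. Hence $\weight(v_j)\le\weight(u)/j$ and $\weight(v_j)\le\side(u)/(j-1)\le2\side(u)/j$. It follows that $\weight(v_j)<2^{h+1-\floor{\log j}}$.
\end{proof}

\section{The Slot Table}\label{sec:table}
In our scheme, each child of rank at least two receives an interval of integers, called its \emph{slot}, in which its subtree is numbered. This section shows how to choose slots that waste little space, have a short description, and can be searched in constant time. For an integer $h\ge1$, define
\[
a(h)=2+\floor{\tfrac12\log h},\qquad \Lambda_h=\bigl\lceil\log\bigl(2+d/a(h)\bigr)\bigr\rceil .
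\]

\begin{lemma}\label{lem:table}
Let $1\le K\le h\le\log n$ and $2\le m\le\Delta$ be integers with $\floor{\log m}\le h$. Let $2^{30h}\ge x_2\ge x_3\ge\dots\ge x_m\ge1$ be integers. There are an integer $Y$, disjoint slots for the ranks $2,\ldots,m$ inside $[0,Y)$, and a bit string called the \emph{slot table}, such that:
\begin{enumerate}
\item[(i)] Slot $j$ has length at least $x_j$, and $Y\le\sum_{j=2}^m x_j\exp(14\floor{\log j}/K)$.
\item[(ii)] The table has $O(K\Lambda_h+a(h)\sqrt h)$ bits.
\item[(iii)] From $h$ and the table we can compute $Y$ in constant time. Given also an integer $z$ that lies in some slot, we can compute the rank of that slot in constant time.
\end{enumerate}
\end{lemma}

The rest of the section proves the lemma. Write $a=a(h)$ and $X=\sum_jx_j$. For $i\ge1$, let $X_i$ be the sum of $x_j$ over the ranks of scale $i$. If scale $i\ge2$ is non-empty, then scale $i-1$ contains $2^{i-1}$ ranks, and so
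\begin{equation}\label{eq:charge}
2^ix_{2^i}\le2X_{i-1}.
\end{equation}

\subsection{Choosing the Slots}
The slots are placed in order of rank and are collected in \emph{blocks} of three kinds. We use $\alpha=2^a-1\le4\sqrt h$. Thus the light ranks are those of scale at least $a$, and \eqref{eq:charge} applies to all of their scales. Empty scales are ignored throughout.

\paragraph{Heavy blocks.}
Each rank $2\le j\le\min\{\alpha,m\}$ forms a block of its own, with a slot of length $x_j$.

\paragraph{Staircase blocks.}
Consider a scale $i$ with $a\le i\le K$, and put $x^*=x_{2^i}$. Let $t$ be the smallest power of two with $t\ge K/i$, so that $t<2K/i$. Let $G=\max\{1,2^i/t\}$, and let $Q$ be the smallest power of two with $Q\ge x^*/t$. Then
\[
G-1\le2^i/t\qquad\text{and}\qquad Q-1\le2x^*/t .
\]
Divide the ranks of the scale into at most $t$ \emph{groups} of $G$ consecutive ranks. If necessary, fill the last group with dummy ranks having $x_j=0$. A group whose first rank is $j$ has \emph{height} $\ceil{x_j/Q}$, and each of its ranks gets a slot of length $Q$ times this height. The heights are non-increasing and lie between $1$ and $t$.

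Raising all values in a group to the first value adds at most $G-1$ times the difference between its first and last value. These differences sum to at most $x^*$. Rounding up to a multiple of $Q$ adds at most $Q-1$ for each of at most $2^i$ ranks. By \eqref{eq:charge}, the total length of the slots of scale $i$ therefore exceeds $X_i$ by at most
\begin{equation}\label{eq:stair}
(G-1)x^*+2^i(Q-1)\le\frac{3\cdot2^ix^*}{t}\le\frac{6i}{K}X_{i-1}\le\frac{12(i-1)}{K}X_{i-1}.
\end{equation}

We encode the heights as a staircase. Starting at the height of the first group, a \texttt{1} places a group at the current height and a \texttt{0} lowers the height by one. For example, the heights $4,4,2,1$ give \texttt{1100101}. The string has at most $2t$ bits. Cut it into \emph{chunks} of $a$ bits, padding the last chunk with zeros and discarding chunks without a \texttt{1}. The groups placed by one chunk form a block.

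\paragraph{Flat blocks.}
The scales $i\ge\max\{a,K+1\}$ remain. If $i$ is the first scale not yet covered, the next block covers the $\ceil{(i/K)^2}$ scales starting at $i$, or all remaining scales if there are fewer. Let $P$ be the smallest power of two such that $P\ge2^sx_{2^s}$ for every scale $s$ in the block. Each such scale gets an interval of length $P$, divided into $2^s$ slots of integer length $P/2^s\ge x_{2^s}$.

Let $s$ be a scale in the block that maximizes $2^sx_{2^s}$. By \eqref{eq:charge}, $P\le4X_{s-1}$. Since $K<i\le s\le2(s-1)$, the length of the block is at most
\begin{equation}\label{eq:flat}
2(i/K)^2\cdot4X_{s-1}\le32\Bigl(\frac{s-1}{K}\Bigr)^2X_{s-1}.
\end{equation}
Different flat blocks have different values of $s$.

\paragraph{Aligning the blocks.}
Let $q$ be the number of blocks, and let $U$ be the smallest power of two with $U\ge X/(Kq)$. Pad each block at its end to a multiple of $U$ and concatenate the blocks. Let $Y$ be the total length. The padding amounts to at most $q(U-1)\le2X/K$. With \eqref{eq:stair} and \eqref{eq:flat} we get
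\begin{equation}\label{eq:Y}
Y\le\sum_{i\ge1}X_i\Bigl(1+\frac{14i}{K}+\frac{32i^2}{K^2}\Bigr)\le\sum_{i\ge1}X_i\exp(14i/K),
\end{equation}
which proves (i).

\subsection{Storing the Table}
We first count the blocks. There are $O(\sqrt h)$ heavy blocks. A staircase scale $i$ has at most $4K/(ia)+1$ blocks. Since $\sum_{i=a}^d1/i=O(\Lambda_h)$, the terms $4K/(ia)$ add up to $O(K\Lambda_h/a)$.

It remains to count one block per staircase scale, and the flat blocks. For an integer $r\ge0$, the first scales of flat blocks that start in $[2^rK,2^{r+1}K)$ are at least $4^r$ apart. There are thus at most $K/2^r+1$ such blocks, and only $r\le\log h$ occurs. As there are at most $d$ scales, the remaining count is at most $\min\{d,\,3K+\log h+1\}$. If $d\le\sqrt h$, this is $O(\sqrt h)$. Otherwise $\Lambda_h\ge\log(2+\sqrt h/a)=\Omega(a)$, so $K=O(K\Lambda_h/a)$. In both cases
\[
q=O(K\Lambda_h/a+\sqrt h).
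\]
We also have the crude bound $q=O(h^2)$, because there are at most $h$ scales with $O(h)$ blocks each.

The table begins with $q$ and $\log U$. Next comes a \emph{directory}, which lists the starting positions of the blocks and then $Y$, all divided by $U$. Finally there is one record per block, giving its kind and the following data.
\begin{itemize}
\item For a heavy block: its rank.
\item For a staircase block: $i$, $\log G$, $\log Q$, the number $b$ of groups of scale $i$ in earlier blocks, the height $\eta$ at the start of its chunk, and the chunk itself.
\item For a flat block: its first scale $i$, and $\log P$.
\end{itemize}
By the first inequality in \eqref{eq:Y}, $Y/U\le Kq(1+14h+32h^2)$. The stored logarithms are $O(h)$ because $x_2\le2^{30h}$. Hence every stored number is at most $(2h)^{O(1)}$. We use fields of a common width $O(a)$ that is determined by $h$ and is large enough for packed search. The table then has $O(qa)$ bits, which proves (ii).

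\subsection{Searching the Table}
We have $\Lambda_h=O(\log\log n)$, but the table may still be longer than a word for large $K$. So we first note that $qa=O(h\log(2h))$ in general, and that the table has $O(w)$ bits whenever $K\Lambda_h=O(w)$. This last case is the only one used in Section~\ref{sec:upper}. In this case a single packed search for $\floor{z/U}$ in the directory finds the block containing $z$. In the general case we also store every $a$-th directory entry in a second list of $O(h)$ bits. We search this list first, and then the $a$ directory entries that it selects. Either way we obtain the block and the offset $z'$ of $z$ within it in constant time. The value $Y$ is read from the end of the directory.

For a heavy block the record contains the answer. In a flat block, $z'$ belongs to scale $s=i+\floor{z'/P}$, and the rank is $2^s+\floor{(z'\bmod P)/(P/2^s)}$.

For a staircase block, let $o_s$ be the number of zeros before the $s$-th \texttt{1} of the chunk. The first $s$ groups of the block have total length $GQp_s$, where
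\[
p_0=0,\qquad p_s=s\eta-(o_1+\dots+o_s).
\]
For each bit string of length $a(w)\ge a$, we precompute the packed lists $(s)_s$ and $(o_1+\dots+o_s)_s$. They have one field of $O(\log w)$ bits for each \texttt{1} in the string. These lists take $O(\sqrt w\log^2w)=O(w)$ bits in total and depend only on $w$. Pad the chunk with zeros and look up its two lists. Multiplying the first by $\eta$ and subtracting the second gives the packed list $(p_s)_{s\ge1}$. A packed search then finds the $s\ge0$ with $p_s\le\floor{z'/(GQ)}<p_{s+1}$, and the rank is
\[
2^i+G(b+s)+\Bigl\lfloor\frac{z'-GQp_s}{Q(p_{s+1}-p_s)}\Bigr\rfloor .
\]
All numbers involved have $O(w)$ bits, so each step takes constant time. This proves (iii) and completes the proof of Lemma~\ref{lem:table}.

\section{A Routing Scheme with Constant Query Time}\label{sec:upper}
We now prove Theorem~\ref{thm:upper}. Each vertex receives an integer identifier. Following~\cite{DKR}, descendants are recognized by a rounded interval of identifiers, and the rounding does not accumulate along a main path. Following~\cite{GJL}, the slot table occupies the low-order bits of the identifier.

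\subsection{Choosing the Precision}
At a vertex with budget $h$ we apply Lemma~\ref{lem:table} with
\[
K_h=\ceil{ch/\Lambda_h},
\]
where $0<c\le1$ is a small rational constant. We have $1\le K_h\le h$. Since $\Lambda_h$ is non-increasing in $h$, the sequence $K_h$ is non-decreasing. The table has $O(ch+\Lambda_h+a(h)\sqrt h)$ bits, with a hidden constant independent of $c$. As $a(h)\sqrt h=o(h)$, we can fix $c$ so that every table has at most
\begin{equation}\label{eq:size}
\floor{h/2}+O(\log\log n)
\end{equation}
bits. The accumulated waste will be bounded by the non-decreasing function
\[
g(l)=\exp\Bigl(18\sum_{h=1}^{l}\frac1{K_h}\Bigr),\qquad l=0,1,2,\ldots
\]

\begin{lemma}\label{lem:g}
For $0\le i\le h$ we have $g(h-i)\le g(h)\exp(-18i/K_h)$. Furthermore, $\log g(\floor{\log n})=O(\Psi(n,\Delta))$.
\end{lemma}
\begin{proof}
The first claim holds because $K_h$ is non-decreasing. For the second, let $\mu=a(\floor{\log n})=\Theta(\log\log n)$. The integers $h$ with a given value $a(h)=a$ form the range $[4^{a-2},4^{a-1})$, and their reciprocals sum to at most $3$. Hence
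\[
\sum_{h\le\log n}\frac1{K_h}\le\frac3c\sum_{a=1}^{\mu}\bigl\lceil\log(2+d/a)\bigr\rceil
\le\frac3c\sum_{a=1}^{\mu}\bigl(1+\log(2+d/\mu)+\log(\mu/a)\bigr).
\]
The last terms sum to $\log(\mu^\mu/\mu!)=O(\mu)$, so the total is $O(\mu\log(2+d/\mu))=O(\Psi(n,\Delta))$.
\end{proof}

\subsection{Reserving Identifiers}
Root the tree arbitrarily. Working from the leaves upwards, we define a number $\seg(u)$ for each vertex $u$. For the top vertex $v$ of a main path, let $\len(v)$ be the sum of $\seg(u)$ over the path, and let
\[
\spn(v)=\floor{(1+1/\log n)\len(v)}.
\]
If $u$ has at most one child, then $\seg(u)=1$. Otherwise let $h=h(u)$. The children $v_2,\ldots,v_m$ are tops of main paths, and we put $x_j=\max_{l\ge j}\spn(v_l)$. We build the slot table for these numbers with $K=K_h$, and set
\[
\seg(u)=2^{\floor{h/2}}+Y .
\]

\begin{lemma}\label{lem:len}
The hypotheses of Lemma~\ref{lem:table} hold at every vertex with at least two children, and the top $v$ of every main path satisfies $\len(v)\le\weight(v)\,g(\level(v))$.
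\end{lemma}
\begin{proof}
We use induction on $\weight(v)$. The numbers $1+\side(u)$ along the main path of $v$ sum to $\weight(v)$. It therefore suffices to show that $\seg(u)\le(1+\side(u))\,g(\level(u))$ for each $u$ on the path. This is clear if $u$ has at most one child.

Otherwise let $h=h(u)$, $K=K_h$ and $i_j=\floor{\log j}$. The bound in the lemma is non-decreasing in the weight, and $1+1/\log n\le\exp(1/K)$. So the induction hypothesis and Lemma~\ref{lem:rank} give
\[
x_j\le\exp(1/K)\weight(v_j)\,g(h-i_j).
\]
In particular $x_2\le2^h\exp(18h)\le2^{30h}$. The other hypotheses of Lemma~\ref{lem:table} follow from Lemma~\ref{lem:rank}. Using Lemma~\ref{lem:table}(i), Lemma~\ref{lem:g} and $i_j\ge1$, we obtain
\[
Y\le\sum_{j=2}^m\weight(v_j)\,g(h)\exp\Bigl(\frac{1+14i_j-18i_j}{K}\Bigr)\le\side(u)\,g(h)\exp(-3/K).
\]
Next, $2^{h/2}\le2^{1-h/2}\side(u)\le(3/h)\side(u)\le(3/K)\side(u)$. Since $g(h)\exp(-3/K)\ge1$, it follows that
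\[
\seg(u)\le\side(u)\,g(h)\exp(-3/K)(1+3/K)\le\side(u)\,g(h)\le\side(u)\,g(\level(u)).\qedhere
\]
\end{proof}

\subsection{Obtaining the Labels}
Identifiers are assigned from the root $r$ downwards. The top $v$ of each main path is given an interval of at least $\spn(v)$ integers, which is used only by the subtree of $v$. The root is given $[0,\spn(r))$.

Suppose that the interval of $v$ starts at $p$. Divide $[p,p+\len(v))$ into consecutive segments of lengths $\seg(u)$, one for each vertex $u$ of the main path, from top to bottom. If $u$ has at most one child, $\id(u)$ is the only integer in its segment, and we put $Y=0$ for $u$.

Otherwise let $h=h(u)$, and pad the slot table of $u$ with zeros to the length in \eqref{eq:size}. Among the first $2^{\floor{h/2}}$ integers of the segment, exactly one has its $\floor{h/2}$ lowest bits equal to the first $\floor{h/2}$ bits of the table. This integer is $\id(u)$. The slots, shifted by $\id(u)+1$, lie within the segment. For $j\ge2$ the child $v_j$ is given slot $j$, which has length at least $\spn(v_j)$.

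For each $u$ on the path, let $y=p+\len(v)-\id(u)$. We obtain $\reach(u)$ by rounding $y$ up to a multiple of the largest power of two not exceeding $\max\{1,y/\log n\}$. In floating-point form, $\reach(u)$ takes $O(\log\log n)$ bits. The rounding adds at most $\len(v)/\log n$, so
\[
p+\len(v)\le\id(u)+\reach(u)\le p+\spn(v).
\]
No identifier lies in $[p+\len(v),p+\spn(v))$. Hence the identifiers in $[\id(u),\id(u)+\reach(u))$ are exactly those of the subtree of $u$.

At the root, the edge to $v_j$ gets port $j$. At every other vertex, the edge to the parent gets port $1$ and the edge to $v_j$ gets port $j+1$. The label of $u$ consists of the following fields of fixed widths:
\begin{itemize}
\item $\id(u)$, $\reach(u)$, and a bit telling whether $u$ is the root;
\item $h(u)$, or $0$ if $u$ has at most one child;
\item the $O(\log\log n)$ bits of the slot table that are not stored in $\id(u)$.
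\end{itemize}
By Lemma~\ref{lem:len}, all identifiers are below $2n\,g(\floor{\log n})$. By Lemma~\ref{lem:g}, a label thus has $\log n+O(\Psi(n,\Delta))$ bits. All steps of the encoder are explicit and take polynomial time.

To route from $u$ to $u'\ne u$, the decoder computes $z=\id(u')-\id(u)$. If $z<0$ or $z\ge\reach(u)$, the next vertex is the parent. Otherwise the decoder reassembles the table of $u$, if there is one, and reads $Y$. If $z>Y$, then $\id(u')$ lies in a later segment of the main path, and the next vertex is $v_1$. If $z\le Y$, then $z-1$ lies in a slot, and Lemma~\ref{lem:table}(iii) gives the rank of the next vertex. This takes constant time, and Theorem~\ref{thm:upper} follows.

\section{A Matching Lower Bound}\label{sec:lower}
We turn to Theorem~\ref{thm:lower}. Fix a scheme for $\mathcal T(n,\Delta)$. Let $\mathcal U$ be the set of all labels that it uses, and let $\route$ be its decoder, extended arbitrarily to all pairs of labels. The longest label has at least $\log|\mathcal U|-1$ bits, so we bound $|\mathcal U|$ from below.

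Let $\lambda=\ceil{\log\log n}$. Until Section~\ref{sec:small} we assume that $\log\Delta\ge100\lambda$.

\subsection{Fitting Trees into Label Sets}
A rooted tree \emph{fits} a set $L\subseteq\mathcal U$ if its vertices can be given distinct labels $\ell(\cdot)$ from $L$ with the following property. For every vertex $u$ and all proper descendants $v,v'$ of $u$, we have $\route(\ell(u),\ell(v))=\route(\ell(u),\ell(v'))$ if and only if $v$ and $v'$ lie in the subtree of the same child of $u$. Every tree in $\mathcal T(n,\Delta)$ fits $\mathcal U$, however it is rooted.

A label $\ell\in L$ partitions $L\setminus\{\ell\}$ according to the value of $\route(\ell,\cdot)$. We call the non-empty parts the \emph{classes of $\ell$ in $L$}. The definition immediately gives the following.

\begin{lemma}\label{lem:fit}
If a rooted tree fits $L$, then there is a label $\ell\in L$ such that the subtrees of the children of the root fit pairwise different classes of $\ell$ in $L$.
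\end{lemma}

We use the parameters
\[
I=\bigl\lfloor\min\{\tfrac12\log\Delta,\ (\log n)^{1/4}\}\bigr\rfloor,\qquad
H=\sum_{i=\lambda}^{I}\frac1i,\qquad
\theta=\frac{H}{24000},\qquad h_0=\sqrt{\log n}.
\]
Here $I\ge50\lambda$ and $1\le\ln(I/\lambda)\le H\le\lambda$. Whichever term attains the minimum in $I$, we have
\begin{equation}\label{eq:H}
H=\Omega\bigl(\log(2+\log\Delta/\log\log n)\bigr).
\end{equation}
For the second term this uses $H=\Omega(\log\log n)$ and $\Delta\le n$. For real $F\ge2$, let $\rho(F)=(h_0/\log F)^\theta$. Our aim is the following lemma.

\begin{lemma}\label{lem:hard}
For every real $2\le F\le n^2$ there is a random rooted tree $T_F$ such that:
\begin{enumerate}
\item[(i)] $T_F$ always has at most $2F\rho(F)$ vertices, each with at most $\Delta-1$ children.
\item[(ii)] For every fixed $L\subseteq\mathcal U$ with $|L|<F$, the probability that $T_F$ fits $L$ is at most $F^{-10}$.
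\end{enumerate}
\end{lemma}

We think of $F$ as the number of labels that $T_F$ \emph{demands}. The proof is by induction on $\ceil{\log F}$ and occupies the next three subsections. If $\log F\le h_0$, let $T_F$ be a path with $\ceil F$ vertices, rooted at one end. Then (i) holds since $\rho(F)\ge1$, and (ii) holds since labels are distinct. From now on let $h=\log F$ satisfy $h_0<h\le2\log n$.

\subsection{The Random Trees}
For $\lambda\le i\le I$, let
\[
B_i=2\Bigl\lceil\frac{30h}{iH}\Bigr\rceil,\qquad\text{and let}\qquad B=\sum_{i=\lambda}^IB_i .
\]
Since $iH\le\lambda(\log n)^{1/4}\le h$, we have
\begin{equation}\label{eq:B}
iB_i\le62h/H\qquad\text{and}\qquad60h\le B\le62h .
\end{equation}
Define
\[
Z=\sum_{i=\lambda}^I\sum_{s=0}^{B_i-1}(B_i+s),\qquad A=\frac{F}{Z+2B/3}.
\]

\begin{quote}
\textbf{Construction of $T_F$}: The children of the root are divided into $B$ \emph{bands} $(i,s)$, where $\lambda\le i\le I$ and $0\le s<B_i$. Band $(i,s)$ has $2^iB_i$ children. Its \emph{low} and \emph{high} values are
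\[
A2^{-i}\Bigl(1+\frac{s}{B_i}\Bigr)\qquad\text{and}\qquad A2^{-i}\Bigl(1+\frac{s+1}{B_i}\Bigr).
\]
Choose a uniformly random set $S$ of $B/2$ bands, which we call \emph{raised}. The demand of a child is the high value of its band if the band is raised, and the low value otherwise. Given $S$, the subtrees of the children are independent, and a child with demand $F'$ is the root of a copy of $T_{F'}$.
\end{quote}

If no band were raised, the demands would sum to $AZ$. Raising any one band adds exactly $A$. The total demand is therefore always
\begin{equation}\label{eq:total}
A(Z+B/2)=F-AB/6 .
\end{equation}
So the children together demand fewer than $F$ labels. We will show that the root cannot exploit this slack.

We first check that the induction hypothesis applies to the children. Since $Z\le2B^2$ and $B\le124\log n$, we have $2\le F/A\le3B^2\le\log^3n\le2^{3\lambda}$. The demand $F'$ of a child in band $(i,s)$ satisfies $A2^{-i}\le F'\le A$. Consequently
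\begin{equation}\label{eq:drop}
1\le h-\log F'\le i+3\lambda\le4i\le h/10 .
\end{equation}
In particular $2\le F^{0.9}\le F'\le F/2$, as required. By \eqref{eq:total}, the root has at most $F$ children.

\subsection{Bounding the Size}
The number of children of the root is $\sum_i2^iB_i^2\le2^IB^2\le\sqrt\Delta\log^3n\le\Delta-1$.

For a child with demand $F'$ in band $(i,s)$, \eqref{eq:drop} gives
\[
\frac{\rho(F')}{\rho(F)}\le\Bigl(1-\frac{4i}{h}\Bigr)^{-\theta}\le\exp\Bigl(\frac{8\theta i}{h}\Bigr)\le1+\frac{16\theta i}{h},
\]
where the last step uses $8\theta i\le iH\le h$. For fixed $i$, the demands in the bands $(i,s)$ sum to at most $2AB_i^2$. Summing over all children and using \eqref{eq:total} and \eqref{eq:B}, we get
\[
\sum F'\frac{\rho(F')}{\rho(F)}
\le F-\frac{AB}{6}+\frac{32\theta A}{h}\sum_{i=\lambda}^IiB_i^2
\le F-\frac{AB}{6}+\frac{1984\,\theta}{H}AB
\le F-\frac{AB}{12}.
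\]
By induction, $T_F$ has at most $1+2\rho(F)(F-AB/12)$ vertices. We have $A\ge2^{\sqrt{\log n}}/\log^3n$ and $\rho(F)\ge(2\sqrt{\log n})^{-\lambda}$, so $\rho(F)AB/6\ge1$. The number of vertices is thus at most $2F\rho(F)$, which proves Lemma~\ref{lem:hard}(i).

\subsection{Bounding the Probability of a Fit}
Fix $L$ with $|L|<F$. For $\ell\in L$ and real $x>0$, let $C_\ell(x)$ be the number of classes of $\ell$ in $L$ that have size at least $x$. For any set $S$ of bands, let $N_S(x)$ be the number of children with demand at least $x$ when exactly the bands in $S$ are raised. As no demand exceeds $A$,
\begin{equation}\label{eq:int}
\int_0^AC_\ell(x)\,dx<F\qquad\text{and}\qquad\int_0^AN_S(x)\,dx=A(Z+|S|).
\end{equation}
We say that $\ell$ \emph{serves} $S$ if $C_\ell(x)\ge N_S(x)-1$ for all $x>0$.

The functions $N_S$ form a staircase in which each step can be moved separately. This is the familiar family used to bound the entropy of monotone functions from below; see~\cite[Section~2.7]{VW} for background on such entropy bounds. We need the following property.

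\begin{lemma}\label{lem:serve}
A fixed $\ell\in L$ serves a uniformly random set of $B/2$ bands with probability at most $F^{-12}$.
\end{lemma}
\begin{proof}
We may assume that $\ell$ serves some set. Let $S^*$ be the union of all sets that it serves. Associate with each band the half-open interval from its low value (excluded) to its high value (included). These intervals are pairwise disjoint, and raising a band changes $N_S(x)$ only for $x$ in its interval.

It follows that for every $x$ there is a served set $S$ with $N_S(x)=N_{S^*}(x)$. Indeed, if $x$ lies in the interval of a band of $S^*$, take a served set containing that band. Otherwise take any served set. Hence $\ell$ serves $S^*$, and \eqref{eq:int} gives
\[
A(Z+|S^*|)-A<F=A(Z+2B/3).
\]
Thus $|S^*|<2B/3+1\le3B/4$. A random set of $B/2$ bands is contained in $S^*$ with probability at most $(3/4)^{B/2}\le(3/4)^{30h}\le2^{-12h}=F^{-12}$.
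\end{proof}

Call a child of the root \emph{lucky} if its subtree fits a class in $L$, of any label in $L$, whose size is smaller than the demand of the child. By allowing all classes here, we account for the freedom of the encoder to choose both the label of the root and the ports after seeing the tree.

\begin{lemma}\label{lem:lucky}
The probability that two or more children are lucky is at most $F^{-12}$.
\end{lemma}
\begin{proof}
Condition on $S$. The labels of $L$ have at most $F^2$ classes altogether, and these sets do not depend on $T_F$. Every demand is at least $F^{0.9}$. By the induction hypothesis, a given child is therefore lucky with probability at most $F^2\cdot F^{-9}=F^{-7}$. These events are independent for different children. There are at most $F^2$ pairs of children, so the probability in question is at most $F^2\cdot F^{-14}$.
\end{proof}

Suppose that $T_F$ fits $L$ and that at most one child is lucky. Take $\ell$ as in Lemma~\ref{lem:fit}. For every $x$, all but at most one of the children with demand at least $x$ occupy different classes of $\ell$ of size at least $x$. Hence $\ell$ serves $S$. There are fewer than $F$ choices of $\ell$, so Lemmas~\ref{lem:serve} and~\ref{lem:lucky} give
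\[
\Pr[T_F\text{ fits }L]\le F\cdot F^{-12}+F^{-12}\le F^{-10}.
\]
This proves Lemma~\ref{lem:hard}(ii) and completes the induction.

\subsection{Obtaining the Bound}\label{sec:small}
Let $F=\frac n2(\log n)^{\theta/2}$. Since $1/24000\le\theta\le\lambda$, we have $n\le F\le n^2$. By Lemma~\ref{lem:hard}(i), $T_F$ has at most $2F(\log n)^{-\theta/2}=n$ vertices and maximum degree at most $\Delta$. It therefore fits $\mathcal U$ with probability $1$, and Lemma~\ref{lem:hard}(ii) implies $|\mathcal U|\ge F$. By \eqref{eq:H},
\[
\log|\mathcal U|\ge\log n+\tfrac\theta2\log\log n-1=\log n+\Omega(\Psi(n,\Delta)).
\]

It remains to treat $\log\Delta<100\lambda$, where $\Psi(n,\Delta)=\Theta(\log\log n)$. Here the argument of Alstrup et al.~\cite{ABR} for ancestry suffices. We include a version for routing in trees of degree three.

\begin{lemma}\label{lem:small}
For every $\Delta\ge3$ we have $|\mathcal U|=\Omega(n\log n)$.
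\end{lemma}
\begin{proof}
For each $j\ge0$ with $3^j\le\sqrt n$, let $W_j$ consist of a path, the \emph{spine}, with $\floor{n/(2\cdot3^j)}$ vertices. To each spine vertex attach a path, a \emph{leg}, with $3^j$ further vertices. Then $W_j\in\mathcal T(n,3)$, and at least $n/4$ of its vertices lie on legs.

Extend the label of each leg vertex by the port, $1$ or $2$, that leads towards the spine. Two leg vertices lie on the same leg if and only if one of them routes to the other away from the spine. This is determined by their extended labels. Consequently, for $i<j$, a leg of $W_j$ shares extended labels with at most one leg of $W_i$. At most $\sum_{i<j}3^i<3^j/2$ of its extended labels thus occur in earlier trees. Each of the $\Omega(\log n)$ trees contributes at least $n/8$ new extended labels, and there are at most $2|\mathcal U|$ extended labels in all.
\end{proof}

Lemma~\ref{lem:small} gives $\log|\mathcal U|\ge\log n+\log\log n-O(1)$, and Theorem~\ref{thm:lower} is proved for all $\Delta$.

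\section{Conclusion}
Routing in trees requires labels of $\log n+\Theta((\log\log n)^2)$ bits, and constant query time does not change this bound. The gap between routing and ancestry is caused by high degrees. In our scheme the $\alpha$ heaviest children of a vertex are cheap to describe individually. Each scale of light children adds one term to a harmonic sum, and the lower bound shows that no scheme avoids this sum. We have made no attempt to optimize the constants, and the leading constant of the second-order term remains open.

\end{document}
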